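\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Numb}[Thm]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Commutation Relations without Semiprojectivity]
{Lifting Commutation Relations without Semiprojectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the quotient maps from $A*B$ and from $A*_{\C}B$ onto $A\otimes B$
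split, for $A$ a unital Kirchberg algebra and $B$ separable, simple, unital and nuclear.
Neither semiprojectivity nor the UCT is assumed, and the answers for the two free products
differ. Both maps also split whenever $B$ is strongly self-absorbing and $A$ is any separable
unital $B$-stable C*-algebra. Together with several new obstructions, this decides all the
specific pairs left open by Blackadar.
\end{abstract}

\maketitle

\section{Introduction}

Suppose two commuting C*-algebras in a quotient can each be lifted. Can they be lifted so that
they still commute? For unital $A$ and $B$, the universal form of the question is whether the
quotient maps
$$\pi:A*B\to A\otimes B,\qquad \pi_1:A*_{\C}B\to A\otimes B$$
from the full free product and the full unital free product onto the maximal tensor product
\emph{split}, that is, have a *-homomorphism as a right inverse. A splitting for $\pi$ gives
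one for $\pi_1$.

Blackadar \cite[Theorem 5.2]{Bl} proved that both maps split if $A$ is semiprojective and
absorbs $B$ \emph{smoothly}, meaning that $a\mapsto a\otimes1$ is homotopic to an isomorphism
$A\to A\otimes B$. This applies to $O_2\otimes B$ with $B$ simple and nuclear, and to
$A\otimes O_\infty$ with $A$ a semiprojective Kirchberg algebra. He also found $K$-theoretic
obstructions. Between these results he left open the Kirchberg algebras which are not
semiprojective, pairs in which neither algebra absorbs the other, and a number of nonsimple
and stably finite cases. The following examples, justified in Section \ref{Sec6}, indicate
what a general answer has to account for.

\begin{Ex}\label{Ex1}
For $2\leq m,n<\infty$, the map $O_m*_{\C}O_n\to O_m\otimes O_n$ splits if and only if $m-1$
and $n-1$ are relatively prime. The map $O_m*O_n\to O_m\otimes O_n$ splits if and only if
$m=2$ or $n=2$.
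\end{Ex}

\begin{Ex}\label{Ex2}
Let $A$ be the tensor product of $O_\infty$ with the universal UHF algebra. Then
$A\otimes O_3\cong O_2$, but $A*_{\C}O_3\to A\otimes O_3$ does not split.
\end{Ex}

\begin{Ex}\label{Ex3}
Let $Z$ be the Jiang--Su algebra. The map $Z*Z\to Z\otimes Z$ splits. The map
$Z*_{\C}\M_2\to Z\otimes\M_2$ does not, although it is an isomorphism on $K$-theory.
\end{Ex}

Our main result, Theorem \ref{Main}, gives necessary and sufficient conditions in $KK$-theory
for each of $\pi$ and $\pi_1$ to split, when $A$ is a Kirchberg algebra and $B$ is simple and
nuclear. Under the UCT they become conditions on abelian groups (Corollary \ref{UCT}). If the
$K$-groups are also finitely generated, then $\pi_1$ splits exactly when, localized at each
prime, one of the two algebras has the $K$-theory and unit class of $O_2$ or of $O_\infty$.
We also prove the following.
\begin{enumerate}
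\item[(i)] If $D$ is strongly self-absorbing, $A\otimes D\cong A$ and $D\otimes B\cong D$,
then both maps split (Theorem \ref{SSA}). This covers all the examples of splittings in
\cite[\S5]{Bl}, and $A$ need not be semiprojective, simple or nuclear. Among AF algebras
this accounts for all nontrivial pairs for which $\pi$ splits (Theorem \ref{Finite}).
\item[(ii)] For any $A$ and $B$, every splitting for $\pi_1$ is unital (Proposition
\ref{Unital}). This answers a question in \cite[\S3]{Bl}.
\item[(iii)] If $A$ is $O_2$ or $O_\infty$ and $B$ is type I or AF, then $\pi_1$ splits if and
only if $B$ is simple (Corollary \ref{Cuntz}).
\end{enumerate}

The closest work since \cite{Bl} is that of Enders. He showed that liftability of a
*-homomorphism is preserved by strong asymptotic unitary equivalence, provided the codomain is
a Kirchberg algebra and the domain is locally approximated by finite sums of simple nuclear
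$KK$-semiprojective algebras \cite[Theorem 3.3]{En}. These hypotheses serve to bound the
lengths of certain paths of unitaries. We show that no bound is needed, so that the result
holds for all separable domains and all codomains (Theorem \ref{Lift}). All our splittings
come from this.

Section \ref{Sec2} collects the results we quote. Obstructions occupy Sections \ref{Sec3} and
\ref{Sec4}, and the main theorems are in Section \ref{Sec5}. Section \ref{Sec6} returns to
Blackadar's list and says what is still undecided.

\section{Preliminaries}\label{Sec2}

\begin{Numb}
Throughout, $A$ and $B$ are nonzero separable unital C*-algebras. Their embeddings into
$A\otimes B$ are $\iota_A,\iota_B$, and their embeddings into either free product are
$j_A,j_B$. The map $r_A:A*B\to A$ is the identity on $A$ and zero on $B$, and $r_B$ is defined
likewise. We write $\K$ for the compact operators and $V(R)$ for the Murray--von Neumann
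semigroup of $R$. A $K_0$-class is \emph{positive} if it comes from $V(R)$. Kasparov products
are written in the order of composition. A class $x\in KK(R,R')$ is \emph{unital} if
$x_*[1_R]=[1_{R'}]$.
\end{Numb}

\begin{Numb}\label{DW}
A separable unital C*-algebra $D\neq\C$ is \emph{strongly self-absorbing} if
$d\mapsto d\otimes1$ is approximately unitarily equivalent to an isomorphism
$D\to D\otimes D$ \cite{TW}. Examples are $O_2$, $O_\infty$, $Z$ and the UHF algebras of
infinite type. For each unital endomorphism $\gamma$ of such a $D$ there is a continuous path
of unitaries $(u_t)_{t\geq0}$ in $D$ with $u_0=1$ and $\Ad u_t\circ\gamma\to\id$ pointwise.
This is \cite[Theorem 2.2]{DW}; the $K_1$-injectivity assumed there is automatic by \cite{Wi}.
\end{Numb}

\begin{Def}
$A$ \emph{absorbs $B$ strongly} if $B=\C$, or if there is a strongly self-absorbing $D$ with
$A\otimes D\cong A$ and $D\otimes B\cong D$.
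\end{Def}

Thus a $D$-stable algebra absorbs $D$ strongly, an $\M_{n^\infty}$-stable algebra absorbs
$\M_n$ strongly, and by \cite{KP} an $O_2$-stable algebra absorbs every simple nuclear $B$
strongly.

\begin{Numb}\label{Kir}
Our \emph{Kirchberg algebras} are unital, separable, simple, nuclear and purely infinite.
They are $O_\infty$-stable \cite{KP}, so if $A$ is one and $B$ is simple and nuclear, then
$A\otimes B$ is one too. For a Kirchberg algebra $C$ we use the theorems of Kirchberg and
Phillips in the following form \cite[Theorems A and B]{Ga}.
\begin{enumerate}
\item[(i)] If $E$ is separable, unital and properly infinite, every unital class in $KK(C,E)$
is represented by a unital *-homomorphism.
\item[(ii)] If $\gamma$ is a unital endomorphism of $C$ with $[\gamma]=1$ in $KK(C,C)$, there
is a continuous path of unitaries $(u_t)_{t\geq0}$ with $\Ad u_t\circ\gamma\to\id$ pointwise.
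\end{enumerate}
We also use three results of Cuntz (see \cite{Cu1}, \cite[\S4.1]{Ro1}). A unitary of $C$ with
trivial $K_1$-class is connected to $1$. An infinite simple unital C*-algebra is properly
infinite. Full properly infinite projections with the same $K_0$-class are equivalent.
\end{Numb}

\begin{Numb}\label{Kth}
Let $A$ and $B$ be nuclear. Put $G=K_0(A)\oplus K_1(A)$, $H=K_0(B)\oplus K_1(B)$, $g=[1_A]$,
$h=[1_B]$, and
$$P=(G\oplus H)/\Z(g,-h).$$
The class of $(x,y)$ in $P$ is written $[x,y]$. The maps $r_A,r_B$ identify $K_*(A*B)$ with
$G\oplus H$ \cite{Cu2}. By \cite{Ge} there is a natural exact sequence
$$0\to P\to K_*(A*_{\C}B)\to\{k\in\Z:kg=0,\ kh=0\}\to0,$$
with the last group in odd degree. If $A$ and $B$ satisfy the UCT, so does $A\otimes B$, and
the K\"unneth sequence
$$0\to G\otimes H\to K_*(A\otimes B)\to\Tor(G,H)\to0$$
is split exact \cite[23.1.3]{BlK}. The maps $\pi$ and $\pi_1$ induce
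$$\mu:G\oplus H\to G\otimes H,\qquad \mu(x,y)=x\otimes h+g\otimes y,$$
and its factorization $\mu_1:P\to G\otimes H$. A right inverse for a graded map can be replaced
by its part of degree zero, so we need not keep track of gradings.
\end{Numb}

\begin{Lem}\label{KtoKK}
Let $\rho:E\to C$ be a *-homomorphism of separable C*-algebras, with $C$ satisfying the UCT.
Every graded right inverse $s$ for $\rho_*$ is induced by a right inverse for $[\rho]$ in
$KK(C,E)$.
\end{Lem}

\begin{proof}
By the UCT some $x\in KK(C,E)$ induces $s$. Then $[\rho]x$ induces the identity, so it is
invertible \cite[Proposition 7.3]{RS}. Take $x([\rho]x)^{-1}$.
\end{proof}

\section{Obstructions, Unital Free Product Case}\label{Sec3}

\begin{Prop}\label{Unital}
The kernel of $\pi_1$ contains no nonzero projection. In particular, every splitting for
$\pi_1$ is unital.
\end{Prop}

\begin{proof}
Represent $A*_{\C}B$ faithfully and unitally on $\cH$. Join $w_0=1$ to the flip $w_1$ on
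$\cH\otimes\cH$ by a norm-continuous path of unitaries $w_t$. The formulas
$$\rho_t(a)=a\otimes1,\qquad\rho_t(b)=w_t(b\otimes1)w_t^*$$
define a point-norm continuous path of representations. Here $\rho_0$ is faithful and $\rho_1$
factors through $\pi_1$. If $q$ is a projection in the kernel, then $\rho_t(q)$ is a path of
projections ending at $0$, so $q=0$. For a splitting $\sigma$, apply this to $1-\sigma(1)$.
\end{proof}

So a splitting on $K$-theory is of use only if it preserves the class of the unit.

\begin{Prop}\label{Groups}
Let $A$ and $B$ be nuclear and satisfy the UCT. Then $\pi_{1*}$ has a right inverse preserving
the class of the unit if and only if the following holds:
\begin{enumerate}
\item[(K)] $\Tor(G,H)=0$, and $\mu_1$ has a right inverse sending $g\otimes h$ to $[g,0]$.
\end{enumerate}
\end{Prop}

\begin{proof}
Sufficiency is immediate from \ref{Kth}. Suppose $\pi_{1*}$ has such a right inverse. We have
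$K_*(A*_{\C}B)=P\oplus\Lambda$ with $\Lambda=0$ or $\Lambda\cong\Z$, so its torsion lies in
$P$. Hence the torsion of $K_*(A\otimes B)$ lies in $G\otimes H$. Since the K\"unneth sequence
splits, $\Tor(G,H)=0$.

It remains to choose $\Lambda$ in the kernel of $\pi_{1*}$, since we may then compose the right
inverse with the projection onto $P$. We argue as in \cite[Lemma 3.1]{Bl}. If $\Lambda\neq0$,
then $g$ and $h$ have finite orders $m$ and $n$, which are relatively prime because
$\Tor(G,H)=0$. Tensoring $A$ and $B$ with $O_\infty$ changes none of the groups or maps, so we
may assume that they contain $O_{m+1}$ and $O_{n+1}$ unitally. By naturality we can take
$\Lambda$ to be the image of $K_1(O_{m+1}*_{\C}O_{n+1})$. This is killed by $\pi_{1*}$, since
$K_*(O_{m+1}\otimes O_{n+1})=0$.
\end{proof}

Call $(G,g)$ \emph{trivial at the prime $p$} if the localization $G_{(p)}$ is either zero or a
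free $\Z_{(p)}$-module with basis $\{g\}$.

\begin{Prop}\label{FG}
If $G$ and $H$ are finitely generated, then \textup{(K)} holds if and only if at each prime at
least one of $(G,g)$, $(H,h)$ is trivial.
\end{Prop}

\begin{proof}
The second half of (K) says that $(\id,[g,0])$ is in the image of the homomorphism
$s\mapsto(\mu_1s,s(g\otimes h))$, defined on $\mathrm{Hom}(G\otimes H,P)$. Membership in an
image can be tested locally, and for finitely generated groups Hom and Tor commute with
localization. So we may localize everything at one prime $p$ and work over $R=\Z_{(p)}$.

If $H=0$, then $G\otimes H=0$ and $[g,0]=[0,h]=0$. If $(H,h)=(R,1)$, then $\mu_1$ is an
isomorphism. In both cases (K) holds, and likewise with $G$ and $H$ interchanged.

Conversely, assume (K). The cokernel of $\mu_1$ is $(G/Rg)\otimes(H/Rh)$, so by Nakayama's
lemma one factor vanishes, say $H=Rh$. If $(H,h)$ is not trivial, then $H\cong R/p^k$ with
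$k\geq1$, and $G$ is free because $\Tor(G,H)=0$. Now $\mu_1$ is the quotient map
$$G/Rp^kg\to G/p^kG.$$
A right inverse embeds $G/p^kG$ in the torsion submodule of $G/Rp^kg$, which is cyclic, and is
zero if $g=0$. So either $G=0$, or $G$ has rank one and $g\neq0$. In the latter case $G/Rp^kg$
is a finite cyclic $p$-group, hence indecomposable. Then $\mu_1$ is an isomorphism and $g$
generates $G$.
\end{proof}

This amends the list of necessary conditions in \cite[Theorem 3.10]{Bl}. The pair
$M_3(O_\infty)$, $O_3$ satisfies (K) but is absent from that list, and case (iv) there can occur
only with $u=1$.

\smallskip

The next obstruction comes from ideals, and is present even when $A=O_2$.

\begin{Lem}\label{IdealLem}
Suppose $\pi_1$ splits. Let $\beta_0,\beta_1:B\to M$ be unital *-homomorphisms, let
$I=\ker\beta_0$, and suppose $\beta_1(I)\neq0$. Then there is a nonzero *-homomorphism
$A\otimes I\to M\otimes\K$.
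\end{Lem}

\begin{proof}
Let $\sigma$ be a splitting and $\alpha$ a unital representation of $A$ on $\ell^2$. Choose
finite rank projections $0=p_0\leq p_1\leq\cdots$ increasing to $p_\infty=1$. For
$0\leq k\leq\infty$ define $\rho_k:A*_{\C}B\to M\otimes_{\min}B(\ell^2)$ by
$$\rho_k(a)=1\otimes\alpha(a),\qquad
\rho_k(b)=\beta_1(b)\otimes p_k+\beta_0(b)\otimes(1-p_k).$$
Both $\rho_0$ and $\rho_\infty$ factor through $\pi_1$. Hence $\rho_0\sigma$ vanishes on
$A\otimes I$, while $\rho_\infty\sigma$ does not. For finite $k$, the maps $\rho_k$ and $\rho_0$
agree modulo $M\otimes\K$, so $\rho_k\sigma(A\otimes I)\subseteq M\otimes\K$. With $M$
faithfully represented, $\rho_k\to\rho_\infty$ pointwise in the strong operator topology. So
$\rho_k\sigma$ is nonzero on $A\otimes I$ for some finite $k$.
\end{proof}

\begin{Thm}\label{Ideals}
The map $\pi_1$ does not split in any of the following cases.
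\begin{enumerate}
\item[(i)] $A$ has no nonzero finite-dimensional representation, and $B$ is type I and not
simple.
\item[(ii)] $A$ has no tracial state, and $B$ is AF and not simple.
\item[(iii)] $A$ has no tracial state, and $B$ has two tracial states whose GNS representations
have different kernels.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose it splits. In (i) and (ii), take a nonzero proper ideal $I$ and the two evident maps of
$B$ into $M=(B/I)\otimes B$. The lemma gives a nonzero $\psi:A\otimes I\to M\otimes\K$.

In (i), $M$ is type I, hence so is the image of $\psi$. Let $\rho$ be an irreducible
representation of $A\otimes I$ factoring through this image. As $I$ is type I, $\rho$ is a
spatial tensor product $\rho_A\otimes\rho_I$ with $\rho_I$ irreducible, and $\rho_I(I)$ contains
a rank one projection. Thus $\rho_A(A)$ embeds in $\rho(A\otimes I)$ and is type I. Being
unital, it has a nonzero finite-dimensional quotient, a contradiction.

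In (ii), $\psi(1\otimes q)\neq0$ for some projection $q\in I$. So $A$ maps unitally into a
nonzero unital AF algebra, and has a tracial state.

In (iii), name the kernels $I$ and $I'$ so that $I\not\subseteq I'$, and apply the lemma to
$M=(B/I)\otimes_{\min}(B/I')$. The product trace on $M$ is faithful, and extends to a faithful,
densely finite, lower semicontinuous trace $\tau$ on $M\otimes\K$. Choose
$b=(b_0-\epsilon)_+$, with $b_0\in I_+$ and $\epsilon>0$, so that $\psi(1\otimes b)\neq0$. This
element is in the Pedersen ideal, so $a\mapsto\tau(\psi(a\otimes b))$ is a nonzero bounded
trace on $A$, again a contradiction.
\end{proof}

For stably finite algebras there are further obstructions from the order on $K_0$. R{\o}rdam
and Villadsen \cite{RV} computed the positive cone for $\M_m*_{\C}\M_n$ when one of $m,n$ is a
prime not dividing the other. Like them, we use Chern classes of vector bundles. The prime
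power phenomenon behind the space $Y$ below also underlies Pagliero's work on $Z*_{\C}Z$
\cite{Pa}.

\begin{Thm}\label{Cone}
Suppose $\gcd(m,n)$ is $1$ or a prime power. Then the positive cone of $K_0(\M_m*_{\C}\M_n)$
is generated by the classes $e$ and $f$ of minimal projections of $\M_m$ and $\M_n$.
\end{Thm}

\begin{proof}
We may assume $m,n\geq2$. The group is generated by $e,f$ with the relation $me=nf$, so each
element is uniquely $ke+lf$ with $0\leq k<m$. If such an element with $l<0$ were positive,
then so would be
$$z=(m-1)e-f=(n-1)f-e.$$
We show that $z$ is not positive.

Let $p$ be a prime such that $\gcd(m,n)$ divides a power of $p$, and let $N$ be a large power of
$p$. There are integers $a,b$ with $0\leq b<m$ and $ma=nb+N$. Put
$$c=(m-1)a-b=N+(n-1)b-a.$$
Since $a\geq N/m$, we have $0<c<N$ when $N$ is large.

Let $L$ be the tautological line bundle on $\C P^{N-1}$, and let $x$ be its first Chern class
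mod $p$. Let $Y$ be the unitary frame bundle of the $N$-fold direct sum $NL$, and pull $L$ back
to $Y$, where $NL$ is trivial. The generators of $H^*(U(N);\F_p)$ transgress to the Chern
classes of $NL$, which vanish because $(1+x)^N=1+x^N=1$. So the Serre spectral sequence
collapses, and $x^{N-1}\neq0$ in $H^*(Y;\F_p)$.

On $X=Y^n$ let $T=L_1\oplus\cdots\oplus L_n$, where $L_i$ comes from the $i$th factor and has
Chern class $x_i$. Write $\theta$ for the trivial line bundle, so that $NT\cong nN\theta$. Put
$$U=aT,\qquad W=bT\oplus N\theta.$$
Then $mU=nbT\oplus NT\cong nW$. Hence $\M_m*_{\C}\M_n$ maps into the endomorphism algebra of
this bundle, a corner of $C(X)\otimes\K$, with $e\mapsto[U]$ and $f\mapsto[W]$. The image of $z$
is
$$(n-1)[W]-[U]=c[T]-N[\theta].$$
It has rank $nc-N$, but its $nc$-th Chern class is $x_1^c\cdots x_n^c\neq0$. So it is not the
class of a vector bundle.
\end{proof}

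Let $\cF$ be the class consisting of the unital AF algebras and the algebras $M_n(Z)$,
$n\geq1$.

\begin{Cor}\label{ConeAF}
Let $A,B\in\cF$, and suppose at most one prime divides both $g$ in $G$ and $h$ in $H$. Then
every positive element of $K_0(A*_{\C}B)=P$ has the form $[x,y]$ with $x,y\geq0$.
\end{Cor}

\begin{proof}
Each member of $\cF$ is a unital inductive limit of finite-dimensional algebras, or of matrix
algebras over prime dimension drop algebras \cite{JS}. The hypothesis passes to the terms of the
limits, so by continuity we may assume that $A$ and $B$ are such terms. Then $G$ and $H$ are
finite powers of $\Z$ with the usual order. Let $\gamma$ and $\eta$ be the greatest common
divisors of the coordinates of $g$ and of $h$.

Let $[x,y]$ be positive. After adding a multiple of $(g,-h)$ and renumbering, we have $x\geq0$
and $x_1<g_1$. Suppose some coordinate of $y$, say $y_1$, is negative. For all large $k$ there
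is a unital representation $\alpha$ of $A$ of dimension $m=\gamma k$ with
$\alpha_*(x)=\sum c_ix_i$, where $c_1\to\infty$ with $k$ and the other multiplicities $c_i$ stay
bounded. Thus $0\leq\alpha_*(x)<m$ for large $k$. Similarly, for all large $l$ there is a unital
representation $\beta$ of $B$ of dimension $n=\eta l$ with $\beta_*(y)<0$. Take $k$ and $l$ to be
distinct large primes. Then $\gcd(m,n)=\gcd(\gamma,\eta)$ is $1$ or a prime power, and the
positivity of $\alpha_*(x)e+\beta_*(y)f$ contradicts Theorem \ref{Cone}.
\end{proof}

For $Z$ and $\M_n$ the map $\pi_{1*}$ is even an order isomorphism. An obstruction appears
only after tensoring with $C(S^4)$. The idea of testing for copies of $Z$ by comparison in a
tensor product is taken from \cite{DHTW} and \cite{RR}.

\begin{Prop}\label{ZMn}
For $n\geq2$, the algebra $E=Z*_{\C}\M_n$ contains no unital copy of $M_n(Z)$. Hence
$E\to Z\otimes\M_n$ does not split.
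\end{Prop}

\begin{proof}
We have $K_0(E)=\Z f$ and $[1]=nf$, where $f$ is the class of a minimal projection of $\M_n$.
A unital copy of $M_n(Z)$ would give $\phi:Z\to E$ with $[\phi(1)]=f$.

Let $\xi$ be a rank two bundle on $S^4$ whose second Chern class $u$ is a generator. For
dimension reasons $4[\theta]\leq3[\xi]$ in $V(C(S^4))$. The semigroup $V(C(S^4)\otimes Z)$ is
almost unperforated \cite[\S4]{Ro2}, so $[\theta]\leq[\xi]$ there. Applying $\id\otimes\phi$, we
see that $([\xi]-1)\otimes f$ is positive in $K_0(C(S^4)\otimes E)$. By continuity it is
positive in $K_0(C(S^4)\otimes(Z'*_{\C}\M_n))$ for some prime dimension drop algebra $Z'$.

Fix a prime $p$ dividing $n$. Choose $N$ prime to $p$ and so large that $Z'$ has a unital
representation of dimension $nN$. Let $Y$ be a circle with a disc attached by a map of degree
$p$, and let $L$ be the line bundle given by a generator of $H^2(Y;\Z)=\Z/p$. Bundles on $Y$ are
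classified by rank and first Chern class, so $nL$ is trivial. On $X=Y^N$ put
$W=L_1\oplus\cdots\oplus L_N$. The endomorphism algebra of $nW$ is $C(X)\otimes\M_{nN}$, so it
receives a unital map from $Z'*_{\C}\M_n$ with $f\mapsto[W]$. Therefore $([\xi]-1)\otimes[W]$ is
the class of a bundle of rank $N$ on $S^4\times X$.

Let $x_i$ be the first Chern class of $L_i$ mod $p$. Since $x_i^2=u^2=0$, the total Chern class
of this bundle mod $p$ is
$$\prod_{i=1}^N\frac{(1+x_i)^2+u}{1+x_i}=\prod_{i=1}^N\bigl(1+x_i+u(1-x_i)\bigr).$$
Its $(N+2)$-nd Chern class is thus $-Nux_1\cdots x_N\neq0$, which is impossible in rank $N$.
\end{proof}

\section{Obstructions, Full Free Product Case}\label{Sec4}

A splitting for $\pi$ sends $1$ to a projection of $A*B$, and there is surprisingly little
freedom in this projection. The proofs in this section use the rotation trick of Cuntz
\cite{Cu2}.

\begin{Thm}\label{Dich}
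Let $q\in A*B$ be a projection with $\pi(q)=1$. Then either $r_A(q)=1_A$ and
$1_B-r_B(q)\sim1_B$, or $r_B(q)=1_B$ and $1_A-r_A(q)\sim1_A$.
\end{Thm}

\begin{proof}
By Proposition \ref{Unital}, the image of $q$ in $A*_{\C}B$ is $1$. So
$(\alpha*\beta)(q)=\alpha(1)$ whenever $\alpha,\beta$ are *-homomorphisms of $A,B$ with
$\alpha(1)=\beta(1)$.

Let $R$ be a unital C*-algebra. Call a pair $(\alpha,\beta)$ of *-homomorphisms of $A,B$ into
$R\otimes_{\min}B(\ell^2)$ \emph{admissible} if both are unital modulo $R\otimes\K$. Then
$1-(\alpha*\beta)(q)$ is a projection in $R\otimes\K$. Let $\Delta(\alpha,\beta)\in V(R)$ be its
class, which is $[1-\alpha(1)]$ if $\alpha(1)=\beta(1)$. Given two admissible pairs, we can rotate
$\alpha\oplus\alpha'$ to $\alpha'\oplus\alpha$ while keeping $\beta\oplus\beta'$ fixed. This is a
point-norm continuous path of admissible pairs, so
\begin{equation}\label{Swap}
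\Delta(\alpha,\beta)+\Delta(\alpha',\beta')=\Delta(\alpha',\beta)+\Delta(\alpha,\beta').
\end{equation}

Choose unital representations $\alpha_0,\beta_0$ on $\ell^2$, and representations
$\alpha_1,\beta_1$ with $\alpha_1(1)=\beta_1(1)=1-e$, where $e$ has rank one. For $R=\C$,
\eqref{Swap} shows that the nonnegative integers
$$k=\Delta(\alpha_0,\beta_1),\qquad l=\Delta(\alpha_1,\beta_0)$$
satisfy $k+l=\Delta(\alpha_1,\beta_1)+\Delta(\alpha_0,\beta_0)=1$.

Now let $R=A$, and put
$$\alpha(a)=a\otimes e+1\otimes\alpha_1(a),\quad\beta=1\otimes\beta_1,\quad
\alpha'=1\otimes\alpha_0,\quad\beta'=1\otimes\beta_0.$$
Then $\Delta(\alpha,\beta)=[1_A-r_A(q)]$. Since $\alpha,\alpha',\beta'$ are unital,
\eqref{Swap} gives $[1_A-r_A(q)]=k[1_A]$ in $V(A)$. By symmetry, $[1_B-r_B(q)]=l[1_B]$ in $V(B)$.
As $(k,l)$ is $(0,1)$ or $(1,0)$, the theorem follows.
\end{proof}

\begin{Cor}\label{FullNec}
Let $\sigma$ be a splitting for $\pi$. Then $x=[r_A\sigma]$ and $y=[r_B\sigma]$ satisfy
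\begin{equation}\label{KKcond}
[\iota_A]x+[\iota_B]y=1,\qquad (x_*[1],y_*[1])\in\{([1_A],0),\ (0,[1_B])\}.
\end{equation}
One of $r_A\sigma$, $r_B\sigma$ is unital, and if $A$ and $B$ are finite the other is zero.
\end{Cor}

\begin{proof}
Rotating $\iota_B$ from the first diagonal corner of $M_2(A\otimes B)$ to the second gives a
homotopy from $\pi\oplus0$ to $\iota_Ar_A\oplus\iota_Br_B$. This proves the first identity. The
rest is Theorem \ref{Dich} with $q=\sigma(1)$.
\end{proof}

\section{Constructing Splittings}\label{Sec5}

The following lemma is proved in \cite[Lemma 3.1]{En} for paths of bounded length, with a
tolerance depending on the bound. We avoid this by evaluating a lifted path at a quasicentral
approximate unit. Similar devices are used in \cite{Sh} to obtain asymptotic lifts, and in
\cite{PW}, following Manuilov and Thomsen, to implement asymptotically inner automorphisms in
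the Calkin algebra.

\begin{Lem}\label{Path}
Let $\rho:E\to Q$ be a surjective *-homomorphism of unital C*-algebras, $F\subseteq E$ a finite
set, and $\epsilon>0$. Let $(u_t)_{0\leq t\leq1}$ be a continuous path of unitaries in $Q$ with
$u_0=1$ and $\|[u_t,\rho(a)]\|<\epsilon$ for all $t$ and all $a\in F$. Then $u_1$ lifts to a
unitary $v$ with $\|[v,a]\|<\epsilon$ for all $a\in F$.
\end{Lem}

\begin{proof}
Lift the path to a unitary $w\in C([0,1],E)$ with $w(0)=1$. Passing to the subalgebra generated
by $F$ and the $w(t)$, we may assume that $E$ is separable. Let $(e_n)$ be an approximate unit
for $J=\ker\rho$ which is quasicentral in $E$. Put $E_\infty=\ell^\infty(E)/c_0(E)$, let
$\rho_\infty:E_\infty\to Q_\infty$ be the induced map, and let $k\in E_\infty$ be the class of
$(1-e_n)$. Then $k$ is a positive contraction commuting with $E$, with $kJ=0$ and
$\rho_\infty(k)=1$.

There is therefore a unital *-homomorphism
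$$\Phi:C([0,1],E)\to E_\infty,\qquad\Phi(f\otimes a)=f(k)a,$$
and $\rho_\infty(\Phi(y))=\rho(y(1))$ for all $y$. It vanishes on $C_0((0,1],J)$, which is the
kernel of $y\mapsto(y(0),\rho\circ y)$. Hence
$$\|\Phi(y)\|\leq\max\bigl\{\|y(0)\|,\ \max_t\|\rho(y(t))\|\bigr\}.$$
Taking $y=[w,a]$ gives $\|[\Phi(w),a]\|<\epsilon$ for $a\in F$.

Represent $\Phi(w)$ by a sequence of unitaries $v_n$. Then $\limsup\|[v_n,a]\|<\epsilon$ for
$a\in F$, and $\rho(v_n)\to u_1$. For large $n$, lifting a small logarithm of $u_1\rho(v_n)^*$
gives unitaries $z_n\to1$ with $\rho(z_nv_n)=u_1$. Take $v=z_nv_n$ with $n$ large.
\end{proof}

\begin{Thm}\label{Lift}
Let $\rho:E\to Q$ be a surjective *-homomorphism of unital C*-algebras, $C$ a separable
C*-algebra, and $\phi:C\to E$, $\psi:C\to Q$ *-homomorphisms. Suppose there is a continuous path
of unitaries $(u_t)_{t\geq0}$ in $Q$ with $u_0=1$ and $\Ad u_t\circ\rho\phi\to\psi$ pointwise.
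Then $\psi$ lifts to a *-homomorphism $C\to E$, which is unital if $\phi$ is.
\end{Thm}

\begin{proof}
Let $F_n$ be increasing finite sets with dense union in $C$. Choose $t_1<t_2<\cdots$ tending to
infinity so that
$$\|u_t\rho\phi(c)u_t^*-\psi(c)\|<2^{-n-1}\qquad(c\in F_n,\ t\geq t_n).$$
For such $c$ and $t$ we have $\|[u_{t_n}^*u_t,\rho\phi(c)]\|<2^{-n}$. By the lemma,
$u_{t_n}^*u_{t_{n+1}}$ has a unitary lift $v_n$ with $\|[v_n,\phi(c)]\|<2^{-n}$ for $c\in F_n$.
Since $u_0=1$, there is also a unitary lift $v_0$ of $u_{t_1}$. Then $w_n=v_0v_1\cdots v_{n-1}$
lifts $u_{t_n}$, and
$$\|w_{n+1}\phi(c)w_{n+1}^*-w_n\phi(c)w_n^*\|<2^{-n}\qquad(c\in F_n).$$
So $\Ad w_n\circ\phi$ converges pointwise to a *-homomorphism, which lifts $\psi$.
\end{proof}

\begin{Thm}\label{SSA}
Suppose $A$ absorbs $B$ strongly. A *-homomorphism $\psi$ from $A\otimes B$ to a quotient $E/J$
lifts to $E$ as soon as $\psi\iota_A$ does, and lifts unitally if $\psi\iota_A$ does. In
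particular, $\pi$ and $\pi_1$ split.
\end{Thm}

\begin{proof}
We may assume $B\neq\C$. Write $A=A_0\otimes D$, let $\gamma:D\otimes B\to D$ be an isomorphism,
and put $\kappa=\id_{A_0}\otimes\gamma:A\otimes B\to A$. Then $\iota_A\kappa$ is the tensor
product of $\id_{A_0}$ with a unital endomorphism of the strongly self-absorbing algebra
$D\otimes B$. By \ref{DW}, there is a path of unitaries $u_t$ in $A\otimes B$ with $u_0=1$ and
$\Ad u_t\circ\iota_A\kappa\to\id$.

Let $\alpha$ be a lift of $\psi\iota_A$, and adjoin a unit to $E$ if necessary. Apply Theorem
\ref{Lift} to $\phi=\alpha\kappa$ and the unitaries $\psi(u_t)+1-\psi(1)$. For the last
assertion take $\psi=\id$ and $\alpha=j_A$.
\end{proof}

The next argument follows the pattern of \cite[\S4]{En}. When $C$ satisfies the UCT or is
$KK$-semiprojective, \cite[Theorem 3.3]{En} could be used in place of Theorem \ref{Lift}.

\begin{Prop}\label{Split}
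Let $E$ be separable, unital and properly infinite, and let $\rho:E\to C$ be a surjection onto
a Kirchberg algebra. Then $\rho$ splits unitally if and only if $[\rho]$ has a unital right
inverse in $KK(C,E)$.
\end{Prop}

\begin{proof}
Necessity is clear. Conversely, \ref{Kir} gives a unital $\phi:C\to E$ and a path of unitaries
$u_t$ in $C$ with $\Ad u_t\circ\rho\phi\to\id$. Replace $\phi$ by $\Ad\phi(u_0)\circ\phi$ and
$u_t$ by $u_t\rho\phi(u_0)^*$. The convergence is unaffected. Since $\rho\phi$ is the identity on
$K_1(C)$, the new path starts at a unitary with trivial $K_1$-class, so it can be extended
backwards to start at $1$. Now apply Theorem \ref{Lift}.
\end{proof}

\begin{Thm}\label{Main}
Let $A$ be a Kirchberg algebra, let $B$ be simple and nuclear, and put $C=A\otimes B$.
\begin{enumerate}
\item[(i)] $\pi_1$ splits if and only if $[\pi_1]$ has a unital right inverse in
$KK(C,A*_{\C}B)$.
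\item[(ii)] If $B$ is infinite, $\pi$ splits if and only if there are $x\in KK(C,A)$ and
$y\in KK(C,B)$ satisfying \eqref{KKcond}.
\item[(iii)] If $B$ is finite, $\pi$ splits if and only if $[\iota_A]$ has a unital right
inverse in $KK(C,A)$.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) The algebra $A*_{\C}B$ contains $A$ unitally, so it is properly infinite. Combine
Propositions \ref{Unital} and \ref{Split}.

(ii) Necessity is Corollary \ref{FullNec}. For sufficiency we use only that $A$ and $B$ are
properly infinite and $C$ is a Kirchberg algebra. So by symmetry we may assume
$(x_*[1],y_*[1])=(0,[1_B])$. Put $E=A*B$, and choose an isometry $s\in A$ such that $1_A-ss^*$
dominates a projection equivalent to $1_A$. In the unitization of $E$, the element
$S=s+1-1_A$ is an isometry with $1-SS^*=1_A-ss^*$. Hence
$$q=(1_A-ss^*)+S1_BS^*$$
is an orthogonal sum of two properly infinite projections of $E$, and is properly infinite. It
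is full, since it dominates projections equivalent to $1_A$ and to $1_B$. Also $[q]=[1_B]$ in
$K_0(E)$, and
$$\pi(q)=(1-ss^*)\otimes1+ss^*\otimes1=1.$$
The inclusion $i:qEq\to E$ is a $KK$-equivalence, $\pi i$ is surjective, and
$[i]^{-1}([j_A]x+[j_B]y)$ is a unital right inverse for $[\pi i]$. By Proposition \ref{Split},
$\pi i$ splits.

(iii) If $\sigma$ is a splitting, then $r_B\sigma=0$, because $B$ has no infinite projection.
By Corollary \ref{FullNec}, $[r_A\sigma]$ is a unital right inverse for $[\iota_A]$. Conversely,
the corner $1_A(A*B)1_A$ contains $A$ unitally and maps onto $C$. Push the given class forward
to this corner and apply Proposition \ref{Split}.
\end{proof}

\begin{Cor}\label{UCT}
Let $A$ be a Kirchberg algebra and $B$ simple and nuclear, both satisfying the UCT.
\begin{enumerate}
\item[(i)] $\pi_1$ splits if and only if \textup{(K)} holds. For finitely generated $K$-theory,
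this means that at each prime one of $(G,g)$, $(H,h)$ is trivial.
\item[(ii)] If $B$ is infinite, $\pi$ splits if and only if $\Tor(G,H)=0$ and $\mu$ has a right
inverse sending $g\otimes h$ to $(g,0)$ or to $(0,h)$.
\item[(iii)] If $B$ is finite, $\pi$ splits if and only if $\Tor(G,H)=0$ and the map
$G\to G\otimes H$, $x\mapsto x\otimes h$, has a right inverse sending $g\otimes h$ to $g$.
\end{enumerate}
\end{Cor}

\begin{proof}
By Lemma \ref{KtoKK}, the conditions of Theorem \ref{Main} can be checked on $K$-groups. For
(ii), apply the lemma to $\pi$ and compose the resulting class with $[r_A]$ and $[r_B]$. Part (i)
now follows from Propositions \ref{Groups} and \ref{FG}. In (ii) and (iii), the maps $\pi_*$ and
$\iota_{A*}$ take values in $G\otimes H$, so their surjectivity forces $\Tor(G,H)=0$.
\end{proof}

\begin{Cor}\label{Cuntz}
Let $A$ be $O_2$ or $O_\infty$. Then $\pi_1$ splits if $B$ is simple and nuclear, or if $B$ is
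$O_\infty$-stable. If $B$ is type I or AF, then $\pi_1$ splits if and only if $B$ is simple.
\end{Cor}

\begin{proof}
Let $B$ be simple and nuclear. For $A=O_2$ use Theorem \ref{SSA}. For $A=O_\infty$, the map
$\iota_B$ is a $KK$-equivalence, and Theorem \ref{Main}(i) applies with $[j_B][\iota_B]^{-1}$.
With Theorem \ref{Ideals}, this also proves the last assertion.

Let $B=B_0\otimes O_\infty$. For $A=O_\infty$ use Theorem \ref{SSA} with the factors
interchanged. For $A=O_2$, put $D=O_2\otimes O_\infty\cong O_2$, so that
$A\otimes B=B_0\otimes D$, and choose a nonzero *-homomorphism $\gamma:D\to O_\infty$. In
$O_2*_{\C}O_\infty$, the projections $\gamma(1)$ and $1$ are full and properly infinite, with
$K_0$-class zero. So $\gamma(1)=ww^*$ for an isometry $w$ there. The formula
$$\phi(c)=w^*j_B((\id\otimes\gamma)(c))w$$
defines a unital *-homomorphism $A\otimes B\to A*_{\C}B$. Since $\pi_1(w)\in1\otimes D$, the map
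$\pi_1\phi$ is the tensor product of $\id_{B_0}$ with a unital endomorphism of $D$. Apply
\ref{DW} and Theorem \ref{Lift}.
\end{proof}

In the stably finite setting, Theorem \ref{SSA} has the following converse.

\begin{Thm}\label{Finite}
Let $A$ and $B$ both be AF, or both be simple members of $\cF$. Then $\pi$ splits if and only
if one of $A,B$ absorbs the other strongly. The same is true for $\pi_1$, provided at most one
prime divides both $g$ and $h$.
\end{Thm}

\begin{proof}
Sufficiency is Theorem \ref{SSA}. Given a splitting $\sigma$, we first show that $\iota_{A*}$ or
$\iota_{B*}$ maps onto $K_0(A\otimes B)=G\otimes H$. For $\pi$ this follows from Corollary
\ref{FullNec}.

For $\pi_1$, choose an increasing sequence of finite-dimensional unital subalgebras $C_k$ of
$A\otimes B$ whose projections generate $K_0(A\otimes B)$. Write $1$ as a sum of minimal
projections $q_i$ of $C_k$. By Corollary \ref{ConeAF}, $[\sigma(q_i)]=[x_i,y_i]$ with
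$x_i,y_i\geq0$. Since $\sigma$ is unital, there is an integer $t$ with
$$\sum x_i=tg,\qquad\sum y_i=(1-t)h.$$
Positivity forces $t\in\{0,1\}$, so either all $x_i$ or all $y_i$ vanish. One of these
alternatives occurs for infinitely many $k$. Applying $\pi_{1*}$ proves the claim.

Say $\iota_{A*}$ is onto, so that $G\otimes(H/\Z h)=0$. Since $G$ and $H$ are nonzero and
torsion-free, $H$ has rank one. Thus $B$ is a matrix algebra, a UHF algebra or some $M_n(Z)$. Let
$\Sigma$ be the set of primes dividing $h$. For $p\in\Sigma$ the group $H/\Z h$ contains $\Z/p$,
so $G/pG=0$ by flatness of $G$.

If $\Sigma\neq\emptyset$, let $D=\bigotimes_{p\in\Sigma}\M_{p^\infty}$. Then $D\otimes B\cong D$.
Since $G\not\cong\Z$, the algebra $A$ is AF. The embedding $A\to A\otimes D$ is a unital order
isomorphism on $K_0$, so $A\cong A\otimes D$ by Elliott's classification of AF algebras.

If $\Sigma=\emptyset$, then $B$ is $\C$ or $Z$, and only $B=Z$ needs attention. In that case $A$
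is simple. If it is infinite-dimensional it is $Z$-stable \cite{JS}, and if $A=\C$ then $B$
absorbs $A$ strongly. The remaining case $A=\M_n$, $n\geq2$, is excluded by Proposition
\ref{ZMn}.
\end{proof}

\section{What Remains?}\label{Sec6}

The table includes all the specific pairs named in \cite[\S6]{Bl}. In it, $2\leq m,n<\infty$.

\begin{center}
\small
\begin{tabular}{lllll}
$A$ & $B$ & $\pi_1$ splits & $\pi$ splits & by\\ \hline
$O_m$ & $O_n$ & iff $\gcd(m-1,n-1)=1$ & iff $2\in\{m,n\}$ & \ref{UCT}\\
$M_m(O_\infty)$ & $M_n(O_\infty)$ & iff $\gcd(m,n)=1$ & no & \ref{UCT}\\
Kirchberg & $O_\infty$ & yes & yes & \ref{SSA}\\
$O_\infty$ & $\M_n$ & yes & no & \ref{UCT}\\
$O_2$, $O_\infty$, $Z$ & $\C^2$ & no & no & \ref{Ideals}\\
$Z$ & $Z$ & yes & yes & \ref{SSA}\\
$\M_{2^\infty}$ & $\M_{2^\infty}$, $Z$, $\M_2$ & yes & yes & \ref{SSA}\\
$Z$ & $\M_n$ & no & no & \ref{ZMn}\\
$\M_{2^\infty}$ & $\M_{3^\infty}$ & no & no & \ref{Finite}
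\end{tabular}
\end{center}

\smallskip

Likewise $\M_m*_{\C}\M_n\to\M_{mn}$ never splits for $m,n\geq2$. For relatively prime $m,n$ this
is Theorem \ref{Finite}, and otherwise $\pi_{1*}$ is not surjective. This completes
\cite[Example 1.2]{Bl}.

Corollary \ref{UCT} also settles the infinitely generated cases raised in \cite{Bl}. Let $A$ and
$B$ be UCT Kirchberg algebras. If $G$ and $H$ are torsion groups, $\pi_1$ splits exactly when
there is no prime $p$ for which both have $p$-torsion. Suppose instead that $G=H=R$ is $\Q$ or
$\Z[1/2]$, in even degree. Then $\pi_1$ splits exactly when $ah+bg=1$ for some $a,b\in R$. This
is needed for $\mu_1$ to be onto. When it holds,
$$r\mapsto[ra+\chi(r)g,\ rb-\chi(r)h]$$
is a right inverse as in (K), where $\chi:R\to R/\Z$ is a homomorphism with $\chi(gh)=bg+\Z$.
Such a $\chi$ exists because $R/\Z$ is divisible, and $bg\in\{0,1\}$ if $gh=0$. In Example
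\ref{Ex2}, on the other hand, $G\otimes H=0$ while $[g,0]$ is the nonzero element $1$ of
$P=\Q/2\Z$, so (K) fails.

One cannot simply delete semiprojectivity from \cite[Theorem 5.2]{Bl}. If $X$ is the Hilbert
cube, then $C(X)$ absorbs itself smoothly. But $C([0,1])$ is a unital retract of $C(X)$, so a
splitting for $A=B=C(X)$ would give one for $A=B=C([0,1])$, contrary to \cite[Example 1.4]{Bl}.
The hypothesis can be deleted when $A$ is a Kirchberg algebra, since then $[\iota_A]^{-1}$
satisfies the conditions of Theorem \ref{Main}.

We have not been able to decide the following.
\begin{enumerate}
\item[(i)] Is the restriction on primes in Theorems \ref{Cone} and \ref{Finite} necessary? Test
cases are the positivity of $5e-f$ in $K_0(\M_6*_{\C}\M_6)$, and the splitting of $\pi_1$ for
$\M_{30^\infty}$ and $\M_{42^\infty}$.
\item[(ii)] For exactly which nonsimple nuclear $B$ does $\pi_1$ split when $A$ is $O_2$ or
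$O_\infty$? Theorem \ref{Ideals} and Corollary \ref{Cuntz} leave a gap.
\item[(iii)] What happens for general stably finite classifiable algebras, in particular when
$K_0$ does not separate their traces?
\end{enumerate}

\end{document}
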